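\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarksnumbered,plainpages]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Monge-Amp\`ere type equations for positive curvature tensors]
{\bf Monge-Amp\`ere type equations with arbitrary exponent for positive curvature tensors of holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan solved Demailly's Monge-Amp\`ere type equation with exponent $\lambda\geq0$ for Nakano positive bundles. We solve it for Nakano, dual Nakano and Griffiths positive bundles and, in rank at least two, for every real $\lambda$. As a consequence, the infimum of the Monge-Amp\`ere integral is zero in rank at least two, as Demailly expected. We also solve Demailly's coupled system with large friction, in every dimension and arbitrarily close to the positivity threshold. An example shows that it can be unsolvable with small friction.
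\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n$ and $E\to X$ is a holomorphic vector bundle of rank $r$. The curvature $\Theta_H=\sqrt{-1}D_H^2$ of a Hermitian metric $H$ gives Hermitian forms on $TX\otimes E$ and on $TX\otimes E^*$. The metric is Nakano positive if the first is positive definite, and dual Nakano positive if the second is. It is Griffiths positive if the $(1,1)$-form $\langle\Theta_Hv,v\rangle_H$ is positive for all $v\neq0$. The last condition is the weakest of the three and implies ampleness. The converse, conjectured by Griffiths, was recently disproved \cite{DX,OA}.

Demailly \cite{De21,De22} attached a volume form to each kind of positive curvature:
\begin{gather*}
\Phi_N(\Theta)={\det}_{TX\otimes E}(\Theta)^{\frac1r},\qquad
\Phi_{N^*}(\Theta)={\det}_{TX\otimes E^*}({}^T\Theta)^{\frac1r},\\
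\Phi_{G,s}(\Theta)=\Big(\int_{|v|=1}\big(\langle\Theta v,v\rangle^n\big)^{-s}dv\Big)^{-\frac1s},\qquad
\Phi_G(\Theta)=\min_{|v|=1}\langle\Theta v,v\rangle^n .
\end{gather*}
Here $s>0$ and $dv$ is the invariant probability measure. We normalize so that each functional takes the value $\theta^n$ on $\theta\otimes\Id_E$. By a \emph{Demailly functional} we mean
\[
\Phi(\Theta)=\Phi_0(\Theta)^{\frac1{1+\beta}}\big((\tfrac1r\tr_E\Theta)^n\big)^{\frac{\beta}{1+\beta}},
\]
where $\beta\geq0$ and $\Phi_0$ is $\Phi_N$, $\Phi_{N^*}$, or $\Phi_{G,s}$ with $s\geq r-1$. The main case is $\beta=0$; the extra factor comes from \cite[(3.3)]{De22}. The word \emph{positive} always refers to the notion of positivity that belongs to $\Phi_0$.

Given a positive metric $K$, the K\"ahler form $\omega=\frac1r\tr_E\Theta_K$, a function $\phi\in C^\infty(X)$ and $\lambda\in\mathbb R$, we look for a positive metric $H$ with
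\begin{equation}\label{eq:MA}
\Phi(\Theta_H)=e^{\phi}\Big(\frac{\det K}{\det H}\Big)^{\lambda}\omega^n .
\end{equation}
For $r=1$ and $\lambda\geq0$ this is the equation of Aubin \cite{Au} and Yau \cite{Yau}. Pan \cite[Theorem 1.1]{Pan} solved it in any rank for $\Phi=\Phi_N$ and $\lambda\geq0$, with $H$ conformal to $K$. Our first result removes the restriction to Nakano positivity.

\begin{thm}\label{thm1}
Let $\Phi$ be a Demailly functional, let $K$ be positive, and let $\phi\in C^\infty(X)$.
\begin{itemize}
\item[(1)] For $\lambda>0$, exactly one smooth positive metric $H=e^{-u}K$ solves \eqref{eq:MA}.
\item[(2)] There is exactly one pair $(c,u)\in\mathbb R\times C^\infty(X)$ with $\sup_Xu=0$ such that $H=e^{-u}K$ is positive and $\Phi(\Theta_H)=e^{\phi+c}\omega^n$.
\end{itemize}
Both statements hold for the nonsmooth functional $\Phi_G$, with $u\in C^{2,\alpha}$ for some $\alpha>0$. Both fail in general, in every dimension, for $\Phi_{G,s}$ with $0<s<r-1$.
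\end{thm}

No such theorem holds for all $\lambda<0$. Let $E$ be a sum of $r$ copies of the anticanonical bundle of a Fano manifold, all with the same metric. Take $\lambda=-\frac1r$ and let $\phi$ be the Ricci potential. In the conformal class of $K$, \eqref{eq:MA} is then the K\"ahler-Einstein equation, which may have no solution. Our main result is that in rank at least two there is no obstruction once the conformal class is allowed to vary.

\begin{thm}\label{thm2}
Let $r\geq2$, let $\Phi$ be a Demailly functional, let $K$ be positive, and let $\phi\in C^\infty(X)$.
\begin{itemize}
\item[(1)] For every real $\lambda\neq0$, equation \eqref{eq:MA} has infinitely many smooth positive solutions.
\item[(2)] There is $c^*\in\mathbb R$ such that $\Phi(\Theta_H)=e^{\phi+c}\omega^n$ has a smooth positive solution for every $c<c^*$ and for no $c>c^*$.
\item[(3)] More generally, let $\psi(x,H)$ be any smooth function on the bundle of positive definite Hermitian forms on $E$. Every smooth positive metric $H_0$ with $\Phi(\Theta_{H_0})>e^{\psi(x,H_0)}\omega^n$ is a uniform limit of smooth positive solutions of
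\[
\Phi(\Theta_H)=e^{\psi(x,H)}\omega^n.
\]
\end{itemize}
\end{thm}

Letting $c\to-\infty$ in (2) and using $\Phi_G\leq\Phi_{G,s}$, we obtain
\[
\inf_{H\ \mathrm{positive}}\int_X\Phi_P(\Theta_H)=0,\qquad P=N,N^*,G,
\]
for every $P$-positive bundle of rank $r\geq2$. Demailly \cite[(2.16)]{De22} proved this for sums of line bundles and expected it in general. We do not determine $c^*$.

To obtain a determined problem, Demailly coupled the scalar equation with the perturbed Hermitian-Yang-Mills equation of Uhlenbeck-Yau \cite{UY}. Write $H=e^{-u}Kh$, where $h$ is a positive $K$-Hermitian endomorphism with $\det h=1$. For $t>-\frac1r$ put
\[
\omega_H=\tfrac1r\tr_E\Theta_H,\quad \Theta_H^\circ=\Theta_H-\omega_H\otimes\Id_E,\quad
\Theta_H^t=\Theta_H+t\tr_E\Theta_H\otimes\Id_E .
\]
The system, with the right-hand sides proposed in \cite[Theorem 2.17]{De21} and \cite[\S3]{De22}, is
\begin{align}
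\Phi(\Theta^t_H)&=e^{\lambda ru+\phi_t}\omega^n,\qquad \Theta_H^t\ \text{positive},\label{DE1}\\
\Lambda_{\omega_*}\Theta_H^\circ&=-\varepsilon A(x,u)\log h.\label{DE2}
\end{align}
Here $\varepsilon>0$ is the friction, $A$ is a smooth positive function on $X\times\mathbb R$, and $\omega_*$ is either the fixed form $\omega=\omega_K$ or the unknown form $\omega_H$.

For $\omega_*=\omega_H$, Demailly obtained ellipticity for a suitable $\beta>0$, and solutions on a short interval of $t$ \cite[Theorem 1.15]{De22}. The version of the system in \cite{De21} was solved on Riemann surfaces by Pingali \cite{Pi2} and Murakami \cite{Mu}, and Mandal \cite{Ma} studied it under the vortex ansatz. Pingali \cite{Pi1} pointed out that the second equation can be very rigid when $\omega_*=\omega$.

\begin{thm}\label{thm3}
Let $\Phi$ be a Demailly functional, with any $\beta\geq0$.
\begin{itemize}
\item[(1)] For both choices of $\omega_*$, the system \eqref{DE1}--\eqref{DE2} is elliptic wherever $\Theta_H^t$ is positive.
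\item[(2)] Let $-\frac1r<t_1\leq t_0$ and suppose that $\Theta_K^{t_1}$ is positive. Let $\lambda>0$, the function $A$ and the smooth family $\phi_t$ be arbitrary. Then for both choices of $\omega_*$ and all large $\varepsilon$, the system has a smooth family of solutions $H_t$, $t\in[t_1,t_0]$, with invertible linearization. For $\lambda=0$ the same is true after adding suitable constants $c_t$ to $\phi_t$, with the normalization $\int_Xu\,\omega^n=c_t$.
\item[(3)] There is a direct sum $(E,K)$ of three positive Hermitian line bundles on an abelian surface with the following property. Let $t=0$, $\omega_*=\omega$ and $\lambda>0$, and let $A$ be bounded on $X\times(-\infty,0]$. Then for each $\phi_0$ the system has no solution when $\varepsilon$ is small.
\end{itemize}
\end{thm}

When $\det E$ is ample, the positivity threshold of $E$ is the infimum of the $t>-\frac1r$ for which some $\Theta_K^t$ is positive. Demailly asked whether, for suitable data, the system can be solved down to this threshold, or at least down to any prescribed distance from it \cite[Question 1.16 and the lines after it]{De22}. Part (2) answers the second form of the question. The data $K$ and $\varepsilon$ depend on $t_1$, and the positivity of $\Theta_K^{t_1}$ is assumed, so this does not compute the threshold.

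The main step for Theorem \ref{thm1} is a Laplacian estimate that covers all the functionals at once. As in \cite{Pan}, we bound one of the two inverse curvature factors in the third order term from below before splitting off the background tensor. Unlike the estimate there, ours involves no gradient term, so no blow-up argument is needed. For Theorem \ref{thm2} we add fast trace-free oscillations to the metric, as in convex integration \cite{Gr}, and so solve the equation up to an error that is small in $L^1$. A conformal factor, found by degree theory, then removes the error. Theorem \ref{thm3}(2) is a singular perturbation of Theorem \ref{thm1}.

Section \ref{sec:Pre} collects the algebraic properties of the functionals. Sections \ref{sec:C0} and \ref{sec:C2} contain the $C^0$ and $C^2$ estimates. Section \ref{sec:EK} gives the $C^{2,\alpha}$ estimate and proves Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:all} and \ref{sec:sys}.

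\section{Preliminaries}\label{sec:Pre}
Fix $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $K$. A \emph{tensor} is an $\mathrm{End}(E)$-valued form $R=\sqrt{-1}R_{i\bar j}dz^i\wedge d\bar z^j$ with $R_{i\bar j}^*=R_{j\bar i}$. We identify a real $(1,1)$-form $\theta$ with $\theta\otimes\Id_E$ and write
\[
\omega_R=\tfrac1r\tr_ER,\qquad \Lambda_\omega R=g^{i\bar j}R_{i\bar j},\qquad \Delta u=g^{i\bar j}u_{i\bar j}.
\]
Let $\Gamma$ be the set of positive tensors, an open convex cone in each fibre, and put
\[
F(R)=\log\frac{\Phi(R)}{\omega^n},\qquad R\in\Gamma .
\]
For another metric $H=Kh$ we have
\begin{equation}\label{eq:curv}
\Theta_H=\Theta_K+\sqrt{-1}\,\bar\partial(h^{-1}\partial_Kh).
\end{equation}
Whenever $\Theta_H$ is used as a tensor, it is understood to be conjugated by the isometry $h^{1/2}:(E,H)\to(E,K)$.

\subsection{A common form for the functionals}
Use unitary frames at a point. The \emph{blocks} $R^y$ of a tensor $R$ are the matrix of $\omega_R$ together with
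\begin{itemize}
\item the matrix $(\langle R_{i\bar j}e_a,e_b\rangle)_{(ia),(jb)}$, if $\Phi_0=\Phi_N$;
\item the matrix $(\langle R_{i\bar j}e_b,e_a\rangle)_{(ia),(jb)}$, if $\Phi_0=\Phi_{N^*}$;
\item the matrices $R^v=(\langle R_{i\bar j}v,v\rangle)_{i,j}$ with $|v|=1$, if $\Phi_0=\Phi_{G,s}$.
\end{itemize}
Each block is a Hermitian matrix of size $nm$, where $m=m_y\in\{1,r\}$. It is linear in $R$, and $\theta^y=\theta\otimes I_m$ for a $(1,1)$-form $\theta$. A tensor is positive exactly when all its blocks are positive definite.

\begin{lem}\label{l:mu}
For each $W\in\Gamma$ there is a probability measure $\mu$ on the set of indices $y$ such that, for every tensor $B$,
\begin{align}
F'_W(B)&=\int\tfrac1m\tr\big((W^y)^{-1}B^y\big)\,d\mu,\label{eq:F1}\\
-F''_W(B,B)&\geq\int\tfrac1m\tr\big((W^y)^{-1}B^y(W^y)^{-1}B^y\big)\,d\mu,\label{eq:F2}\\
F(W)&\geq\int\tfrac1m\log\det W^y\,d\mu.\label{eq:F0}
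\end{align}
This also holds for $\Phi_{G,s}$ with any $s>0$.
\end{lem}
\begin{proof}
For $\Phi_N$ and $\Phi_{N^*}$ take a Dirac mass. For $\Phi_{G,s}$ put $f_v=\log\det W^v$, so that $F=-\frac1s\log\int e^{-sf_v}dv$. Take $d\mu=e^{s(F-f_v)}dv$. Differentiation gives $F'=\int f_v'\,d\mu$ and
\[
F''(B,B)=\int f_v''(B,B)\,d\mu-s\int\big(f_v'(B)-F'(B)\big)^2d\mu .
\]
This proves \eqref{eq:F1} and \eqref{eq:F2}. Jensen's inequality for $x\log x$, applied to the density of $\mu$, gives $s\int(F-f_v)\,d\mu\geq0$, which is \eqref{eq:F0}. For $\beta>0$, take a convex combination with the Dirac mass at the block $\omega_W$.
\end{proof}

\begin{lem}\label{l:basic}
\begin{itemize}
\item[(i)] $F$ is smooth and concave, and $F'_W(W)=n$. If all blocks of $B$ are semipositive, then $F'_W(B)\geq0$. If $\xi\neq0$ is a $(1,0)$-covector and $\sigma$ is a positive definite endomorphism, then $F'_W(\sqrt{-1}\xi\wedge\bar\xi\otimes\sigma)>0$.
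\item[(ii)] For $W\in\Gamma$ we have $\Phi(W)\leq\omega_W^n$ and $|W|\leq C|\omega_W|$.
\item[(iii)] For every $C$, the set $\{W\in\Gamma:|W|\leq C,\ F(W)\geq-C\}$ is compact.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from Lemma \ref{l:mu}. The average of the $U(r)$-conjugates of $W$ is $\omega_W$, so concavity gives the first inequality in (ii). The second follows from $0<\langle Wv,v\rangle\leq r\omega_W$ for $|v|=1$.

For (iii) we must show that $F(W_j)\to-\infty$ when $W_j\to W\in\partial\Gamma$. This is clear except for $\Phi_0=\Phi_{G,s}$ with $r\geq2$, where we follow \cite[2.10(f)]{De22}. The function $\det W^v$ on $\mathbb P^{r-1}$ is smooth and nonnegative and has a zero, so it vanishes there to at least second order. Since $2s\geq2r-2$, we get $\int(\det W^v)^{-s}dv=\infty$. Now apply Fatou's lemma.
\end{proof}

\subsection{The scalar equation}
Let $R$ be a smooth field of positive tensors, not necessarily a curvature. Choose $\delta\in(0,1]$ with $R-\delta\omega\in\Gamma$. We study
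\begin{equation}\label{eq:gen}
F(W)=\psi(x,u),\qquad W=R+\ddb u\in\Gamma,
\end{equation}
where $\psi$ is smooth and need not be monotone in $u$. Put
\[
Lf=F'_W(\ddb f)=a^{i\bar j}f_{i\bar j},\qquad |\partial f|_a^2=a^{i\bar j}f_i\overline{f_j},\qquad \mathcal S=F'_W(\omega).
\]
By Lemma \ref{l:basic}(i), $L$ is elliptic and
\begin{equation}\label{eq:Lu}
|F'_W(B)|\leq C|B|\mathcal S,\qquad Lu=n-F_W'(R)\leq n-\delta\mathcal S .
\end{equation}
All constants may depend on $(X,\omega)$ and $(E,K)$.

\section{$C^0$-estimates and uniqueness}\label{sec:C0}
We use the Alexandrov-Bakelman-Pucci method, as in \cite{B,Sz,Pan}. It will matter later that no derivative of $R$ enters the estimates.

\begin{lem}\label{l:ABP}
Suppose that $u\in C^2(X)$, $W=R+\ddb u\in\Gamma$ and $F(W)\leq C_0$. For $0<\rho\leq\delta/2$, the sets
\begin{align*}
P_-&=\{u\leq\min u+\rho,\ \ddb u\geq-\rho\omega\},\\
P_+&=\{u\geq\max u-\rho,\ \ddb u\leq\rho\omega\}
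\end{align*}
have volume at least $\nu>0$, where $\nu$ depends only on $\rho$, $\delta$, $\sup|R|$ and $C_0$. Moreover $\osc u\leq C(\delta,\sup|R|,C_0)$.
\end{lem}
\begin{proof}
On $P_-$ the form $\theta=\delta\omega+\ddb u$ satisfies $\theta\geq\frac\delta2\omega$ and $\theta^n\leq\Phi(W)\leq e^{C_0}\omega^n$. Hence $\Delta u\leq C$ on $P_-$.

Take a unit coordinate ball centred at a minimum point of $u$, on which $C_1^{-1}\omega\leq\ddb|z|^2\leq C_1\omega$ with a uniform $C_1\geq1$. Put $\rho'=\rho/C_1$ and $w=u+\rho'|z|^2$. For $p\in\mathbb R^{2n}$ with $|p|<\rho'$, the function $w-p\cdot z$ attains its minimum in the interior of the ball. At such a point $Dw=p$, $D^2w\geq0$ and $u\leq\min u+\rho'$. The point therefore lies in $P_-$, and $\det D^2w\leq C$ there. The area formula for $Dw$ gives $(\rho')^{2n}\leq C\Vol(P_-)$.

Since $\omega_W>0$, we have $\Delta(-u)\leq C$ on all of $X$. So the same argument applies to $-u$ and $P_+$. Finally, Green's formula gives $\int_X(\max u-u)\omega^n\leq C$. Restricting the integral to $P_-$, we get $(\osc u-\rho)\nu\leq C$.
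\end{proof}

\begin{lem}\label{l:stab}
Let $\mathcal K\subset\Gamma$ be compact and let $C_0,\eta>0$. There is $\gamma_0>0$ with the following property. Suppose that $R$ takes values in $\mathcal K$, that $u\in C^2(X)$ and $W=R+\ddb u\in\Gamma$, and that
\[
F(W)=F(R)+u+f,\qquad |u|+|f|\leq C_0,\qquad \|f\|_{L^1}\leq\gamma_0 .
\]
Then $\sup_X|u|<\eta$.
\end{lem}
\begin{proof}
One value of $\delta$ works for all of $\mathcal K$. Choose $\rho\leq\min(\delta/2,\eta/4)$ such that $|F(V\pm\rho\omega)-F(V)|\leq\eta/4$ for all $V\in\mathcal K$. If $\min u\leq-\eta$, then on $P_-$
\[
f\geq F(R-\rho\omega)-F(R)+\eta-\rho\geq\eta/2 .
\]
In the same way, if $\max u\geq\eta$, then $f\leq-\eta/2$ on $P_+$. By Lemma \ref{l:ABP}, any $\gamma_0<\nu\eta/2$ excludes both cases.
\end{proof}

\begin{prop}\label{p:uniq}
For $\lambda>0$, the equation $F(W)=\lambda ru+\phi$ has at most one $C^2$ solution with $W\in\Gamma$. In the equation $F(W)=\phi+c$, the constant $c$ is unique and $u$ is unique up to a constant. This also holds for $\Phi_G$ and for every $\Phi_{G,s}$.
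\end{prop}
\begin{proof}
For two solutions, concavity gives $F(W_1)-F(W_2)\leq L_2(u_1-u_2)$, where $L_2$ is the linearization at $u_2$. For $\Phi_G$, use at each point the linearization of $\log\det W_2^v$ for a minimizing $v$. In all cases $L_2$ is uniformly elliptic with bounded coefficients. At a maximum of $u_1-u_2$ we find $u_1\leq u_2$ for the first equation and $c_1\leq c_2$ for the second. By symmetry these are equalities. For the second equation, the strong maximum principle then shows that $u_1-u_2$ is constant.
\end{proof}

\section{$C^2$-estimate}\label{sec:C2}
\begin{lem}\label{l:C2}
A smooth solution of \eqref{eq:gen} satisfies $|\partial\bar\partial u|\leq C$. The constant depends only on $\delta$, $\|R\|_{C^2}$, $\sup|u|$ and the $C^2$ norm of $\psi$ on $X\times[\min u,\max u]$. In particular, it does not depend on $s$.
\end{lem}
\begin{proof}
Choose $C_0$ with $(C_0-1)\omega-R\in\Gamma$. Put $\tilde g_{i\bar j}=C_0g_{i\bar j}+u_{i\bar j}$ and $\tau=\tr_g\tilde g$. Then
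\[
\tilde g\geq g,\qquad \tau\geq1,\qquad 0<W^y\leq\tilde g\otimes I_m .
\]
By \eqref{eq:F1}, it follows that $a\geq\tilde g^{-1}\geq\tau^{-1}g^{-1}$. It suffices to bound $\tau$.

We compute at a point, in normal coordinates in which $\tilde g$ is diagonal. The function $F$ is invariant under $U(n)\times U(r)$, so the equation may be differentiated with the Chern connections of $\omega$ and $K$:
\[
\Delta[\psi(x,u)]=F'_W(\Delta W)-Q,\qquad Q=-\sum_kF''_W(\nabla_kW,\nabla_{\bar k}W).
\]
Here $\Delta W=\frac12\sum_k(\nabla_k\nabla_{\bar k}+\nabla_{\bar k}\nabla_k)W$. The K\"ahler commutation formulas give $\Delta W=\ddb\tau+O(\tau)$. By \eqref{eq:Lu},
\begin{equation}\label{eq:Ltau}
L\tau\geq Q-C\tau\mathcal S-C(\tau+|\partial u|_g^2).
\end{equation}

On complexified tensors consider the semipositive Hermitian form
\[
\|B\|^2=\int\tfrac1m\tr\big((W^y)^{-1}B^y(\tilde g^{-1}\otimes I_m)(B^y)^*\big)\,d\mu .
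\]
Apply \eqref{eq:F2} to the real and imaginary parts of $\nabla_kW$ and use $(W^y)^{-1}\geq\tilde g^{-1}\otimes I_m$. This gives $Q\geq\sum_k\|\nabla_kW\|^2$.

Write $\nabla_kW=\nabla_kR+U_k$ with $(U_k)_{i\bar j}=u_{i\bar jk}$. We have $\|\nabla_kR\|^2\leq C\mathcal S$. The symmetry $u_{i\bar lk}=u_{k\bar li}$ and the Cauchy-Schwarz inequality of Aubin and Yau give
\[
\sum_k\|U_k\|^2=\sum_{k,l}\frac{a^{i\bar j}u_{k\bar li}\overline{u_{k\bar lj}}}{\tilde g_{l\bar l}}
\geq\sum_l\frac{a^{i\bar j}u_{l\bar li}\overline{u_{l\bar lj}}}{\tilde g_{l\bar l}}
\geq\frac{|\partial\tau|_a^2}{\tau}.
\]
Now use $\|B_1+B_2\|^2\geq(1-\epsilon)\|B_1\|^2-\epsilon^{-1}\|B_2\|^2$ with $\epsilon=1/\tau$. We obtain
\[
Q\geq\Big(1-\frac1\tau\Big)\frac{|\partial\tau|_a^2}{\tau}-C\tau\mathcal S .
\]
Since $|\partial u|_g^2\leq\tau|\partial u|_a^2$, inequality \eqref{eq:Ltau} yields
\begin{equation}\label{eq:Llog}
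L\log\tau\geq-C_1\big(1+\mathcal S+|\partial u|_a^2\big)-\tau^{-1}|\partial\log\tau|_a^2 .
\end{equation}

Put $b=\sup|u|+\delta^{-1}$ and $\chi(u)=\frac12(C_1+1)(b-u)^2$. Then $\chi''=C_1+1$ and $(C_1+1)/\delta\leq-\chi'\leq C$. By \eqref{eq:Lu},
\begin{equation}\label{eq:Lchi}
L\chi(u)\geq(C_1+1)\big(\mathcal S+|\partial u|_a^2\big)-C .
\end{equation}
Let $x_0$ be a maximum point of $\log\tau+\chi(u)$. We may assume that $\tau\geq(\chi')^2$ at $x_0$, since otherwise we are done. At this point $\partial\log\tau=-\chi'\partial u$, so $\tau^{-1}|\partial\log\tau|_a^2\leq|\partial u|_a^2$. Adding \eqref{eq:Llog} and \eqref{eq:Lchi} gives $\mathcal S(x_0)\leq C$.

By \eqref{eq:F1} and \eqref{eq:F0}, at $x_0$ we now have
\[
\int\tfrac1m\big(\log\det W^y+\tr(W^y)^{-1}\big)\,d\mu\leq F(W)+\mathcal S\leq C .
\]
So for some block the eigenvalues $w_j$ satisfy $\sum_j(\log w_j+w_j^{-1})\leq C$. Every summand is at least $1$, hence all $w_j$ are bounded above. Since $W^y=R^y+(u_{i\bar j})\otimes I_m$, this bounds $\tau(x_0)$, and therefore $\tau$ on $X$.
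\end{proof}

\section{$C^{2,\alpha}$-estimate and existence}\label{sec:EK}
We use the Evans-Krylov-Caffarelli estimate in the following form \cite[Theorems 6.6 and 8.1]{CC}. Let $\mathcal F(M,x)$ be concave and uniformly elliptic in the real symmetric matrix $M$, with
\[
|\mathcal F(0,x)|\leq C,\qquad|\mathcal F(M,x)-\mathcal F(M,x')|\leq C|x-x'|(1+|M|).
\]
Then a $C^2$ solution of $\mathcal F(D^2u,x)=f$ in a ball has an interior $C^{2,\alpha}$ bound for some $\alpha>0$. The exponent and the bound depend only on the dimension, the structural constants, $\sup|u|$ and $\|f\|_{C^{0,1}}$. The reduction to this theorem follows Wang \cite{W}.

\begin{lem}\label{l:EK}
In Lemma \ref{l:C2}, $W$ stays in a compact subset of $\Gamma$ and $\|u\|_{C^{2,\alpha}}\leq C$. The compact set, $\alpha$ and $C$ depend only on $\Phi$ and the quantities listed there. They are uniform for the functionals $\Phi_{G,s}$, $s\geq r$.
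\end{lem}
\begin{proof}
By Lemmas \ref{l:C2} and \ref{l:basic}(iii), the components of $W$ in unitary frames lie in a compact subset $\mathcal K$ of the cone. Since $\Phi_{G,s}\leq\Phi_{G,r}$ for $s\geq r$, one set $\mathcal K$ serves for all these $s$. For an arbitrary tensor $B$ put
\[
\hat F(B)=\min_{V\in\mathcal K}\{F(V)+F'_V(B-V)\}.
\]
This function is concave and Lipschitz, and it equals $F$ on $\mathcal K$. In a chart with smooth unitary frames let $\mathcal F(M,x)=\hat F(R(x)+M^{1,1})$, where $M^{1,1}$ is defined by $(D^2u)^{1,1}=\ddb u$. If $M\geq0$, then $M^{1,1}\geq0$ and its trace is comparable to $|M|$. By \eqref{eq:F1}, $\mathcal F$ is therefore uniformly elliptic, with constants depending only on $\mathcal K$ and the chart. The bounds on $u$ and $\Delta u$ give a $C^1$ bound on $u$, hence on $\psi(x,u)$. The quoted estimate applies.
\end{proof}

By Schauder theory, $C^{2,\alpha}$ solutions of \eqref{eq:gen} with smooth data are smooth, with bounds on all derivatives.

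\begin{prop}\label{p:exist}
Let $R$ be a smooth field of positive tensors and let $\phi\in C^\infty(X)$.
\begin{itemize}
\item[(i)] For $\lambda>0$, the equation $F(R+\ddb u)=\lambda ru+\phi$ has a unique smooth solution. If $\phi$ is only $C^2$, it has a unique $C^2$ solution. In both cases the conclusions of Lemma \ref{l:EK} hold, with bounds depending only on $\Phi$, $\lambda$, $\delta$, $\|R\|_{C^2}$ and $\|\phi\|_{C^2}$.
\item[(ii)] The equation $F(R+\ddb u)=\phi+c$ has a unique smooth solution $(u,c)$ with $\sup u=0$, and $|c|\leq\sup|F(R)-\phi|$.
\end{itemize}
\end{prop}
\begin{proof}
Uniqueness is Proposition \ref{p:uniq}. In (i), evaluation at the extrema of $u$ gives
\begin{equation}\label{eq:max}
\lambda r\sup|u|\leq\sup|F(R)-\phi| .
\end{equation}
Replace $\phi$ by $(1-\vartheta)F(R)+\vartheta\phi$ with $\vartheta\in[0,1]$. For $\vartheta=0$ the solution is $u=0$. The set of solvable $\vartheta$ is open, because $L-\lambda r:C^{2,\alpha}\to C^{\alpha}$ is invertible. It is closed by \eqref{eq:max} and Lemma \ref{l:EK}. A function $\phi\in C^2$ is treated by approximation.

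For (ii), let $u_\lambda$ be the solution from (i). By \eqref{eq:max}, both $F(R+\ddb u_\lambda)$ and $c_\lambda=\lambda r\sup u_\lambda$ are bounded independently of $\lambda$. By Lemma \ref{l:ABP}, so is $\tilde u_\lambda=u_\lambda-\sup u_\lambda$. This function solves \eqref{eq:gen} with right-hand side $\lambda r\tilde u_\lambda+\phi+c_\lambda$. Hence a subsequence converges smoothly to a solution as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\Theta_{e^{-u}K}=\Theta_K+\ddb u$, statements (1) and (2) are Proposition \ref{p:exist} with $R=\Theta_K$.

For $\Phi_{G,s}$ with $s\geq r$, the bounds on $c$ and $\|u\|_{C^{2,\alpha}}$ and the compact set containing $W$ are independent of $s$. Moreover $\Phi_{G,s}\to\Phi_G$ locally uniformly on $\Gamma$ as $s\to\infty$. A subsequential limit therefore solves the equation for $\Phi_G$. It is unique by Proposition \ref{p:uniq}.

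Now let $0<s<r-1$. Take $X=\mathbb P^1\times\mathbb P^{n-1}$, with Fubini-Study forms $\omega_1,\omega_2$, and $E=\mathcal O(1,1)\oplus\mathcal O(2,1)^{\oplus(r-1)}$ with its standard metric. For unit $v$,
\[
\langle\Theta_Kv,v\rangle=(1+b(v))\omega_1+\omega_2,\qquad b(v)=1-|v_1|^2,
\]
and $\int b^{-s}dv<\infty$. Let $\phi$ be a function on $\mathbb P^1$ for which (1) or (2) has a solution $u$. By uniqueness, $u$ is invariant under the isometries of $\mathbb P^{n-1}$, so it is a function on $\mathbb P^1$. Thus $\omega_1+\ddb u=w\omega_1$, where $w>0$ has mean $1$. Up to a fixed constant,
\[
F(W)=-\frac1s\log\int(w+b)^{-s}dv .
\]
Hence $-C\leq F(W)\leq\log(w+1)+C$, and $F(W)$ is bounded in $L^1$ independently of $\phi$. So is $u-\sup u$, by Green's formula. The equation then forces $\phi$ to lie within a fixed $L^1$ distance of the constants. For all other $\phi$ on $\mathbb P^1$ there is no solution.
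\end{proof}

\section{Existence for all $\lambda$}\label{sec:all}
In this section $r\geq2$. We first prove Theorem \ref{thm2}(3). A change of the volume form $\omega^n$ can be absorbed into $\psi$, so we may assume $H_0=K$. For every sufficiently small $\eta>0$,
\[
q(x,y):=\psi(x,e^{-y}K)-y<F(\Theta_K(x))\qquad\text{on }X\times[-\eta,\eta].
\]
Fix such an $\eta$ and put
\begin{align*}
\mathcal K&=\{W\in\Gamma:\ \omega_W=\omega,\ F(W)\geq\min q-1\},\\
\mathcal B&=\{v\in C^2(X):\ \sup|v|\leq\eta\}.
\end{align*}
The set $\mathcal K$ is compact by Lemma \ref{l:basic}.

\subsection{Approximate solutions}
\begin{lem}\label{l:osc}
For every $\gamma>0$ there is a continuous map $v\mapsto K_v$ from $\mathcal B$ to the space of smooth metrics, with image bounded in every $C^k$, such that
\begin{itemize}
\item[(a)] $\det K_v=\det K$, $|K^{-1}K_v-\Id_E|\leq\gamma$, and $\Theta_{K_v}$ takes values in $\mathcal K$;
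\item[(b)] if $\Delta v\geq-n$, then $\|F(\Theta_{K_v})-q(\cdot,v)\|_{L^1}\leq\gamma$.
\end{itemize}
\end{lem}
The $C^k$ bounds depend on $\gamma$, but $\mathcal K$ does not.

\begin{proof}
Choose finitely many disjoint open sets $V_j$ whose union has full measure, each relatively compact in a chart over which $E$ is trivial. On such a chart let $x_1=\operatorname{Re}z^1$, let $\sigma=\diag(1,-1,0,\dots,0)$ in a smooth unitary frame, and put
\[
D=\sqrt{-1}\,\partial x_1\wedge\bar\partial x_1\otimes\sigma .
\]
Since $\sigma$ has eigenvalues of both signs, $\{b\in\mathbb R:\Theta_K(x)+bD\in\Gamma\}$ is a bounded open interval containing $0$. On it, the concave function $F(\Theta_K+bD)$ tends to $-\infty$ at both ends and exceeds $q(x,y)$ at $b=0$. It therefore equals $q(x,y)$ at exactly two points
\[
b_-(x,y)<0<b_+(x,y),
\]
and is larger between them. Its derivative at these points is nonzero by concavity, so $b_\pm$ are smooth.

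Let $l=-b_-/(b_+-b_-)\in(0,1)$. For small $\epsilon>0$ let $\varrho$ be a smooth probability density on $\mathbb R/\mathbb Z$ supported in $[-\epsilon,\epsilon]$, and define
\[
p(x,y,\theta)=b_-+(b_+-b_-)\int_0^{l}\varrho(\theta-\theta')\,d\theta' .
\]
This function is smooth and takes values in $[b_-,b_+]$. It is $1$-periodic in $\theta$ with mean zero. It equals $b_-$ or $b_+$ outside a set of $\theta\in\mathbb R/\mathbb Z$ of measure at most $4\epsilon$. Let $w(x,y,\theta)$ be the periodic solution of $w_{\theta\theta}=p$ with mean zero.

Choose $\zeta\in C_c^\infty(\bigcup V_j)$ with $0\leq\zeta\leq1$ and $\Vol\{\zeta\neq1\}\leq\epsilon$. For $v\in\mathcal B$ let $\hat v=e^{\epsilon\Delta}v$ be its heat regularization. Then $|\hat v|\leq\eta$, and the functions $\hat v$ are bounded in every $C^k$. For large $N$ set
\[
K_v=K\exp\big(-N^{-2}\zeta(x)\,w(x,\hat v(x),Nx_1)\,\sigma\big)
\]
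on each $V_j$, and $K_v=K$ elsewhere. For fixed $\epsilon$ and $N$, this map has the stated continuity and boundedness properties. Also $\det K_v=\det K$, since $\tr\sigma=0$.

The exponent is $O(N^{-2})$ and its first derivatives are $O(N^{-1})$. So \eqref{eq:curv} gives
\begin{equation}\label{eq:osc}
\Theta_{K_v}=\Theta_K+\zeta\,p(x,\hat v,Nx_1)\,D+O(N^{-1}),
\end{equation}
uniformly in $v\in\mathcal B$ for fixed $\epsilon$. Since $\zeta p\in[b_-,b_+]$, the main term lies in $\mathcal K$ and has $F\geq\min q$. Moreover $\frac1r\tr_E\Theta_{K_v}=\omega$ exactly. Hence (a) holds for large $N$.

For (b), consider
\[
G_v(x,\theta)=\big|F\big(\Theta_K+\zeta\,p(x,\hat v(x),\theta)D\big)-q(x,\hat v(x))\big| .
\]
These functions are bounded by a constant independent of $\epsilon$ and $v$. They vanish where $\zeta=1$ and $p=b_\pm$. For fixed $\epsilon$ they are uniformly Lipschitz, and they are periodic in $\theta$. Therefore, uniformly in $v$ as $N\to\infty$,
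\[
\sum_j\int_{V_j}G_v(x,Nx_1)\,\omega^n\longrightarrow\sum_j\int_{V_j}\int_0^1G_v(x,\theta)\,d\theta\,\omega^n\leq C\epsilon .
\]
If $\Delta v\geq-n$, then $\|\Delta v\|_{L^1}\leq2n\Vol(X)$, because $\Delta v$ has integral zero. The heat semigroup contracts $L^1$, so $\|\hat v-v\|_{L^1}\leq C\epsilon$. Together with \eqref{eq:osc} this gives
\[
\|F(\Theta_{K_v})-q(\cdot,v)\|_{L^1}\leq C\epsilon+o(1)\qquad(N\to\infty),
\]
with $C$ independent of $\epsilon$. Choose $\epsilon$ small and then $N$ large.
\end{proof}

\subsection{Correction by a conformal factor}
\begin{proof}[Proof of Theorem \ref{thm2}]
For $\gamma\leq\frac12$ and $v\in\mathcal B$ put
\[
f_v=\psi(x,e^{-v}K_v)-v-F(\Theta_{K_v}).
\]
By Lemma \ref{l:osc}, we have $|v|+|f_v|\leq C_0$, and $\|f_v\|_{L^1}\leq C_0\gamma$ whenever $\Delta v\geq-n$. Here $C_0$ is independent of $\gamma$. Let $\gamma_0$ be given by Lemma \ref{l:stab} for $\mathcal K$, $C_0$ and $\eta$. We now fix $\gamma\leq\min(\frac12,\eta,\gamma_0/C_0)$, and with it the family $K_v$.

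For $\vartheta\in[0,1]$ and $v\in\mathcal B$, let $u=T_\vartheta(v)$ be the solution of
\[
F(\Theta_{K_v}+\ddb u)=F(\Theta_{K_v})+u+\vartheta f_v
\]
given by Proposition \ref{p:exist}(i). Note that $T_0=0$. When $v$ ranges over a $C^2$-bounded set, the solutions are bounded in some $C^{2,\alpha}$ and their tensors $W$ stay in a compact subset of $\Gamma$. Together with uniqueness, this shows that $T:[0,1]\times\mathcal B\to C^2(X)$ is continuous and maps bounded sets to relatively compact sets.

Suppose that $u\in\mathcal B$ is a fixed point of $T_\vartheta$. Taking the trace of the positive tensor $\Theta_{K_u}+\ddb u$ gives $\omega+\ddb u>0$. Hence $\|\vartheta f_u\|_{L^1}\leq\gamma_0$, and Lemma \ref{l:stab} gives the strict inequality $\sup|u|<\eta$. Furthermore, $u$ solves \eqref{eq:gen} with $R=\Theta_{K_u}$ and with right-hand side $\Psi(x,u)$, where
\[
\Psi(x,y)=(1-\vartheta)\big(F(\Theta_{K_u}(x))+y\big)+\vartheta\,\psi\big(x,e^{-y}K_u(x)\big).
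\]
The data $R$ and $\Psi$ are smooth. They are bounded in every $C^k$ independently of $u$ and $\vartheta$, because the whole family $K_v$ is. So $u$ is smooth, and Lemma \ref{l:EK} gives $\|u\|_{C^2}<M$ for a uniform $M$.

Thus no $T_\vartheta$ has a fixed point on the boundary of
\[
\mathcal U=\{v\in C^2(X):\ \sup|v|<\eta,\ \|v\|_{C^2}<M\}.
\]
The Leray-Schauder degree of $\Id-T_1$ on $\mathcal U$ therefore equals that of $\Id-T_0=\Id$, which is $1$. So $T_1$ has a fixed point $u$. The metric $H=e^{-u}K_u$ is smooth and positive, and $F(\Theta_H)=\psi(x,H)$. It lies within $C\eta$ of $K$, and $\eta$ can be taken arbitrarily small. This proves (3).

For (1), take $\psi=\phi+\lambda\log(\det K/\det H)$ and $H_0=e^{-b}K$ with $b$ constant. Then $\Theta_{H_0}=\Theta_K$ and $\psi(x,H_0)=\phi+\lambda rb$. Since $\lambda\neq0$, we can choose $b$ so that the hypothesis of (3) holds. The solutions then accumulate at $H_0$, which is not itself a solution, so there are infinitely many.

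For (2), the set of solvable $c$ is nonempty by Theorem \ref{thm1}. It is bounded above, since $\int_X\Phi(\Theta_H)\leq\int_X\omega_H^n=\int_X\omega^n$. A solution for one value of $c$ satisfies the hypothesis of (3) for every smaller value. So we may take $c^*$ to be the supremum of this set.
\end{proof}

\section{The coupled system}\label{sec:sys}
We prove the three parts of Theorem \ref{thm3} in turn. Put $\kappa=1+rt>0$, so that $\Theta_H^t=\Theta_H^\circ+\kappa\omega_H$. Write $h=e^{-S}$, where $S$ is trace-free and $K$-Hermitian. The system becomes
\begin{equation}\label{eq:P}
\mathcal P(u,S)+(0,\varepsilon S)=0,
\end{equation}
where $\mathcal P=(\mathcal P_1,\mathcal P_2)$ does not depend on $\varepsilon$:
\[
\mathcal P_1=F(\Theta_H^t)-\lambda ru-\phi_t,\qquad
\mathcal P_2=-A^{-1}h^{1/2}(\Lambda_{\omega_*}\Theta_H^\circ)h^{-1/2}.
\]

\subsection{Ellipticity}
Vary $H$ to $He^{-v-\sigma}$, with $v$ real and $\sigma$ trace-free and $H$-Hermitian. Up to terms of lower order, $\omega_H$ varies by $\ddb v$ and $\Theta^\circ_H$ by $\ddb\sigma$. Let $\xi$ be a unit $(1,0)$-covector for $\omega_*$, and choose $\omega_*$-unitary coordinates at the point with $\xi=dz^1$. Put
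\[
\ell(\sigma)=F'_{\Theta_H^t}(\sqrt{-1}\xi\wedge\bar\xi\otimes\sigma),\qquad
B=\begin{cases}0,&\omega_*=\omega,\\ (\Theta_H^\circ)_{1\bar1},&\omega_*=\omega_H.\end{cases}
\]
The principal symbol of the linearization is
\begin{equation}\label{eq:symb}
(v,\sigma)\longmapsto\big(-\kappa\,\ell(\Id_E)v-\ell(\sigma),\ A^{-1}(\sigma-vB)\big).
\end{equation}
The endomorphism $\kappa\Id_E+B$ is positive definite, since it equals either $\kappa\Id_E$ or $(\Theta_H^t)_{1\bar1}$. By Lemma \ref{l:basic}(i),
\begin{equation}\label{eq:pos}
\ell(\Id_E)>0,\qquad\ell(\kappa\Id_E+B)>0 .
\end{equation}
An element of the kernel of \eqref{eq:symb} satisfies $\sigma=vB$ and $\ell(\kappa\Id_E+B)v=0$, so it vanishes. This proves (1).

\subsection{Large friction}
We use Seeley's resolvent estimate \cite{Se}. Let $\mathcal T$ be a classical pseudodifferential operator of order $2$ on a vector bundle over a closed manifold. Suppose that its principal symbol has no eigenvalue in $(-\infty,0]$ at any nonzero covector. Then for each $k$ and all large $\varepsilon$, the operator $\mathcal T+\varepsilon:W^{k+2,2}\to W^{k,2}$ is invertible, and the norm of its inverse is bounded independently of $\varepsilon$.

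Let $\lambda>0$. The positivity of $\Theta_K^{t_1}$ implies that $\omega>0$ and that $\Theta_K^t$ is positive for all $t\geq t_1$. Apply Proposition \ref{p:exist} to $R=\Theta_K^t$ and the unknown $\kappa u$. This gives $u_t$ with $\mathcal P_1(u_t,0)=0$, and $u_t$ is smooth in $t$ by the implicit function theorem.

Fix $k>n+1$. Then $\mathcal P$ is a smooth map from a neighbourhood of $(u_t,0)$ in $W^{k+2,2}$ to $W^{k,2}$. Write
\[
D\mathcal P(u_t,0)=\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}\end{pmatrix},\qquad
\mathcal L_\varepsilon=\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}+\varepsilon\end{pmatrix}.
\]
The scalar elliptic operator $L_{11}=\kappa L-\lambda r$ is invertible. Hence $\mathcal T=L_{22}-L_{21}L_{11}^{-1}L_{12}$ is a classical pseudodifferential operator of order $2$. By \eqref{eq:symb}, its principal symbol at $\xi$ is
\[
\sigma\longmapsto A^{-1}\Big(\sigma+\frac{\ell(\sigma)}{\kappa\,\ell(\Id_E)}B\Big).
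\]
The only possible eigenvalues are $A^{-1}$ and $A^{-1}\ell(\kappa\Id_E+B)/\ell(\kappa\Id_E)$. Both are positive by \eqref{eq:pos}, so Seeley's estimate applies to the complexification of $\mathcal T$. The estimate is uniform in $t\in[t_1,t_0]$, by compactness and the norm continuity of $\mathcal T:W^{k+2,2}\to W^{k,2}$ in $t$. The equation $\mathcal L_\varepsilon(v,\sigma)=(f_1,f_2)$ is equivalent to
\[
\sigma=(\mathcal T+\varepsilon)^{-1}(f_2-L_{21}L_{11}^{-1}f_1),\qquad v=L_{11}^{-1}(f_1-L_{12}\sigma).
\]
Thus $\mathcal L_\varepsilon^{-1}:W^{k,2}\to W^{k+2,2}$ is bounded uniformly in $t$ and in large $\varepsilon$.

For $Z=(u,S)$ put
\[
\mathcal G(Z)=Z-\mathcal L_\varepsilon^{-1}\big(\mathcal P(Z)+(0,\varepsilon S)\big).
\]
Its derivative is $\mathcal L_\varepsilon^{-1}(D\mathcal P(u_t,0)-D\mathcal P(Z))$. This has norm at most $\frac12$ on a ball about $(u_t,0)$ whose radius is independent of $\varepsilon$ and $t$. At the point
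\[
Z_\varepsilon=\big(u_t,\,-\varepsilon^{-1}\mathcal P_2(u_t,0)\big),
\]
the left side of \eqref{eq:P} equals $\mathcal P(Z_\varepsilon)-\mathcal P(u_t,0)=O(\varepsilon^{-1})$. Hence $\mathcal G(Z_\varepsilon)-Z_\varepsilon=O(\varepsilon^{-1})$. For large $\varepsilon$, $\mathcal G$ is therefore a contraction of the ball into itself.

Its unique fixed point solves \eqref{eq:P}. The linearization there is $\mathcal L_\varepsilon(\Id-D\mathcal G)$, which is invertible. The solution is $C^{2,\alpha}$, hence smooth by part (1) and elliptic regularity. It depends smoothly on $t$ by the implicit function theorem and uniqueness in the ball.

For $\lambda=0$, replace $\lambda ru$ in $\mathcal P_1$ by $\int_Xu\,\omega^n$. Proposition \ref{p:exist}(ii) provides $u_t$, after the addition of a constant. The operator $L_{11}v=\kappa Lv-\int_Xv\,\omega^n$ has index zero and is injective by the maximum principle. The rest of the argument is unchanged. This proves (2).

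\subsection{Small friction}
Let $Y=\mathbb C/\mathbb Z[\sqrt{-1}]$ and $X=Y\times Y$. In this subsection a Hermitian matrix $M$ stands for the form $\pi\sqrt{-1}M_{i\bar j}dz^i\wedge d\bar z^j$. By the Appell-Humbert theorem there are line bundles $L_1,L_2,L_3$ with curvatures
\[
\begin{pmatrix}4&6\\6&10\end{pmatrix},\qquad\begin{pmatrix}4&-6\\-6&10\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&25\end{pmatrix}.
\]
By changing the metric, we may replace an upper left entry by any smooth function of $z^1$ with the same mean.

Choose a smooth function $\chi(z^1)$ with values in $[0,1]$ that vanishes on a small disc and has mean at least $\frac9{10}$. Choose a smooth $p(z^1)>0$ with mean $1$ and with $p\leq\frac1{10}$ outside that disc. Put $\rho=(4+p)/5$. On $E=L_1\oplus L_2\oplus L_3$ take split metrics $K$ and $K'$ with curvatures
\begin{align*}
K:&\quad\begin{pmatrix}(18+2p)/5&\pm6\\\pm6&10\end{pmatrix},\quad\begin{pmatrix}p&0\\0&25\end{pmatrix};\\
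K':&\quad\theta_{1},\theta_2=\begin{pmatrix}4\rho&\pm6\\\pm6&10\end{pmatrix},\quad\theta_3=\begin{pmatrix}\rho&0\\0&25\end{pmatrix}.
\end{align*}
The three summands of $K$ are positive, so $K$ is positive in all three senses. Both metrics have normalized trace $\omega=\diag(3\rho,15)$, so we may assume $\det K'=\det K$. Also $\Lambda_\omega\theta_j=2$ for each $j$, that is, $\Lambda_\omega\Theta_{K'}^\circ=0$.

Let $H=e^{-u}Kh$ solve the system as in (3). The constants below do not depend on $\varepsilon$ or $H$. At a maximum of $u$ we have $e^{\lambda ru+\phi_0}\omega^n\leq\omega_H^n\leq\omega^n$. Hence $u\leq C$ and $A(x,u)\leq C$.

Write $Kh=K'k$. Then $k=fh$, where $f=(K')^{-1}K$ is a fixed positive diagonal endomorphism, and $\det k=1$. From \eqref{eq:curv} and \eqref{DE2},
\begin{equation}\label{eq:trk}
\Delta\tr k=\varepsilon A\tr(fh\log h)+|k^{-1/2}\partial_{K'}k|^2_{K'} .
\end{equation}
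At a maximum of $\tr k$ we get $\sum_af_{aa}h_a\log h_a\leq0$ in a $K$-unitary eigenbasis of $h$. Since $C^{-1}\leq f_{aa}\leq C$ and $x\log x\geq-1$, the eigenvalues $h_a$ are bounded above at that point. So $\tr k\leq C$ on $X$. As the determinants are $1$, all of $k^{\pm1}$ and $h^{\pm1}$ are bounded. Integrating \eqref{eq:trk} now gives $\|\partial_{K'}k\|_{L^2}^2\leq C\varepsilon$.

The quotient metric induced by $H$ on $L_j$ is $e^{-u-w_j}K'|_{L_j}$, where $w_j=\log(k^{-1})_{jj}$. The splitting of $E$ is parallel for $K'$, so $\|dw_j\|_{L^2}\leq C\sqrt\varepsilon$. Quotients of a Griffiths positive bundle are positive, hence
\[
\theta_j+\ddb(u+w_j)>0 .
\]
We test these inequalities against weights; a related device is used in \cite{DX}. Evaluate the one for $j=1$ on $\partial_1-\frac35\partial_2$ and multiply by $\chi$. Evaluate the one for $j=3$ on $\partial_1$ and multiply by $1-\chi$. Add the two and integrate against the Haar probability measure.

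Terms containing a derivative in $z^2$ or $\bar z^2$ integrate to zero. The remaining terms in $u$ add up to $\int u_{1\bar1}=0$. The terms in $w_j$ are $O(\sqrt\varepsilon)$ after one integration by parts. We obtain
\begin{align*}
0&<\int\big(\chi(4p-2)+(1-\chi)(4+p)\big)+C\sqrt\varepsilon\\
&=5-3\int\chi(2-p)+C\sqrt\varepsilon\\
&\leq5-3\cdot\frac9{10}\cdot\frac{19}{10}+C\sqrt\varepsilon=-\frac{13}{100}+C\sqrt\varepsilon .
\end{align*}
This is impossible for small $\varepsilon$, and Theorem \ref{thm3} is proved. \qed

\end{document}
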